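# A short proof of the heavy-traffic approximation for fractionally differentiated random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Barbe and McCormick's heavy-traffic limit theorem for fractionally differentiated random walks and related linear processes with innovations attracted to a nonGaussian stable law. One moment estimate reduces the problem, on the whole time axis, to a product of probabilities of independent events. The proof also removes an assumption on the lower tail and determines exactly when the all time supremum is finite.

**Keywords:** heavy traffic, ruin probability, fractional random walk, boundary crossing, maximal inequality.

## 1. Introduction and main result

The aim of this paper is to prove the main theorem of Barbe and McCormick (2011b) using only Markov's and Hölder's inequalities and the basic properties of regularly varying functions.

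The setting is as follows. Let $(X_i)_{i\ge1}$ be independent random variables with distribution function $F$, and put $X_i=0$ for $i\le 0$. For a real sequence $h=(h_j)_{j\ge0}$, write
$$h(B)X_n=\sum_{0\le j<n}h_jX_{n-j}.$$
We study the $(g,F)$-process $S_n=g(B)X_n$, $n\ge 0$, when
$$(g_n)\text{ is ultimately positive and regularly varying of index }\gamma-1,\quad 0<\gamma<1.\tag{1.1}$$
The Taylor coefficients of $(1-x)^{-\gamma}$ give the fractionally differentiated random walk. With $g_{[0,t)}=\sum_{0\le j<t}g_j$, the heavy-traffic problem is to describe
$$M_a=\sup_{n\ge0}\bigl(S_n-a\,g_{[0,n)}\bigr)$$
as $a$ decreases to $0$.

Regarding the innovations, we suppose that
$$F\text{ is centered and attracted to a stable law of index }\alpha\in(1,2).\tag{1.2}$$
Let $F_*$ be the distribution function of $|X_1|$, and let $\overline F_*=1-F_*$. By (1.2), $\overline F_*$ is regularly varying of index $-\alpha$, and the limits
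$$p=\lim_{u\to\infty}\frac{\mathrm P\{X_1>u\}}{\overline F_*(u)},\qquad q=\lim_{u\to\infty}\frac{\mathrm P\{X_1<-u\}}{\overline F_*(u)}$$
exist. As in Barbe and McCormick (2011b), $p$ is positive throughout. Let $\lambda$ be the Lebesgue measure on $[0,\infty)$. Let $\nu$ be the measure on $\mathbb R\setminus\{0\}$ with $\nu(u,\infty)=pu^{-\alpha}$ and $\nu(-\infty,-u)=qu^{-\alpha}$ for $u>0$.

The normalization involves two functions, considered for large $t$,
$$b(t)=F_*^{\leftarrow}(1-1/t),\qquad k(t)=g_{[0,t)}/b(t),$$
where $f^{\leftarrow}(y)=\inf\{t:f(t)\ge y\}$. Finally, set
$$g_+=\sup_{j\ge 0}g_j,\qquad g_-=\sup_{j\ge 0}(-g_j),\qquad \kappa=p\,g_+^\alpha+q\,g_-^\alpha .$$
Since $(g_j)$ is ultimately positive and tends to $0$, we have $g_+>0$, $g_-\ge0$ and $0<\kappa<\infty$.

**Theorem 1.1.** *Suppose that (1.1) and (1.2) hold.*

*(i) Let $a>0$. Then $M_a$ is almost surely finite if $\sum_n\overline F_*(g_{[0,n)})$ converges, and almost surely infinite otherwise. The series diverges whenever $\liminf_{t\to\infty}k(t)<\infty$, and in particular when $\alpha\gamma<1$.*

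*(ii) Let $\alpha\gamma>1$, and let $\sum_{i\ge1}\delta_{(t_i,x_i)}$ be a Poisson process with mean measure $\lambda\otimes\nu$. As $a$ tends to $0$,*
$$\frac{M_a}{F_*^{\leftarrow}\bigl(1-1/k^{\leftarrow}(1/a)\bigr)}\ \xrightarrow{\ \mathrm d\ }\ W=\sup_{i\ge1,\ j\ge0}\,(g_jx_i-t_i^\gamma).$$
*The limit $W$ is almost surely finite, with*
$$\mathrm P\{W\le x\}=\exp\Bigl(-\kappa\,x^{-(\alpha-1/\gamma)}\int_0^\infty\frac{\mathrm dt}{(1+t^\gamma)^\alpha}\Bigr),\qquad x>0.\tag{1.3}$$

This contains Theorem 1.1 of Barbe and McCormick (2011b). Their first assertion is that $M_a$ is infinite when $k$ has a finite limit. When $q=0$ they also impose a decay condition on the lower tail of $F$, which is not needed here. The series criterion covers the cases they leave open, where $k$ oscillates, or where $\alpha\gamma=1$ and $k$ tends to infinity.

*Example.* Let $\overline F_*(t)\sim t^{-\alpha}$ and $g_n\sim n^{1/\alpha-1}(\log n)^\beta$, so that $\alpha\gamma=1$ and $g_{[0,n)}\sim\alpha n^{1/\alpha}(\log n)^\beta$. Then $k$ tends to infinity for every positive $\beta$, but $M_a$ is finite if and only if $\beta>1/\alpha$.

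The original proof is the only earlier one we know. With $\Lambda=k^{\leftarrow}(1/a)$, it treats times of order $\Lambda$ by a point process limit theorem of Barbe and McCormick (2010). It then rules out later times in four steps, which use bounds on uniform order statistics and their spacings, Donsker's theorem, and lemmas from Barbe and McCormick (2011a). The proof below uses none of these results and treats all times together. Both assertions come from one statement on boundary crossing, Proposition 2.2.

Several of its ideas come from earlier work. Shneer and Wachtel (2011) base the heavy-traffic analysis of the ordinary random walk on a maximal inequality of Pruitt (1981), and Lemma 2.1 plays that role here. The moment bound in that lemma is of Rosenthal's (1970) type. High moments of truncated sums and the condition $\sum|g_j|^r<\infty$ already appear in Barbe and McCormick (2010, 2011b), where the moments control the central part of the sample. The gain here comes from truncating at the boundary itself, a classical device for strong laws such as Feller's (1946); see Chow and Lai (1973) for strong laws with square summable convolution weights. Keeping finitely many coefficients and using that large innovations are isolated is the method of Rootzén (1978) and Davis and Resnick (1985) for extremes of moving averages. Approximations of crossing probabilities for general high boundaries were studied by Hüsler (1983). The constant in (1.3) also occurs in the tail of $M_a$ for fixed $a$, found by Barbe and McCormick (2008, Theorem 2.2.1).

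## 2. Proof of Theorem 1.1

We use four standard facts about a positive, locally bounded function $f$ which is regularly varying of index $\rho$ (Bingham, Goldie and Teugels, 1989, §1.5). In all of them $t$ tends to infinity.

- *Uniform convergence:* $f(st)/f(t)\to s^\rho$ locally uniformly in $s>0$.
- *Potter's bounds:* given $\eta>0$, we have $s^{\rho-\eta}/2\le f(st)/f(t)\le 2s^{\rho+\eta}$ for all large $t$ and all $s\ge1$.
- *Karamata's theorem:* $tf(t)/|\rho+1|$ is equivalent to $\int_0^tf$ if $\rho>-1$, and to $\int_t^\infty f$ if $\rho<-1$.
- *Inversion:* if $\rho>0$, then $f^{\leftarrow}$ is regularly varying of index $1/\rho$ and $f(f^{\leftarrow}(t))\sim t$.

In particular, $g_{[0,t)}$, $b(t)$ and $k(t)$ are regularly varying of indices $\gamma$, $1/\alpha$ and $\gamma-1/\alpha$, and
$$\lim_{t\to\infty}t\,\overline F_*\bigl(y\,b(t)\bigr)=y^{-\alpha}\quad\text{locally uniformly in }y>0.\tag{2.1}$$

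Call *boundary* a nondecreasing sequence $(u_n)_{n\ge1}$ in $(0,\infty]$. We agree that $\overline F_*(\infty)=0$. An index with $u_n=\infty$ imposes no constraint and is ignored below.

We begin with a maximal inequality. The point is that the sum at time $n$, once truncated and scaled by $u_n$, has an $r$-th moment of order $\overline F_*(u_n)$ rather than $n\overline F_*(u_n)$. A union bound over all $n$ is therefore enough.

**Lemma 2.1.** *Let $r$ be a positive even integer. There is a constant $C$, depending only on $F$ and $r$, such that for any real sequence $h$ with $\sum_j|h_j|^r\le1$ and any boundary with $u_1\ge1$,*
$$\mathrm P\{\exists n\ge1:\ |h(B)X_n|>u_n\}\le C\sum_{n\ge1}\overline F_*(u_n).$$

**Proof.** We will take $C\ge1$, so we may assume that the sum on the right is at most $1$. Its terms are nonincreasing, hence $n\overline F_*(u_n)\le1$ for all $n$. Define
$$Z_{i,n}=\frac{X_i}{u_n}\,\mathbf 1\{|X_i|\le u_n\},\qquad T_n=\sum_{0\le j<n}h_jZ_{n-j,n}.$$

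Since $F$ is centered, Karamata's theorem provides $c\ge1$ such that, for all $u\ge1$,
$$\bigl|\mathrm EX_1\mathbf 1\{|X_1|\le u\}\bigr|\le \mathrm E|X_1|\mathbf 1\{|X_1|>u\}=u\overline F_*(u)+\int_u^\infty\overline F_*(x)\,\mathrm dx\le c\,u\overline F_*(u)$$
and
$$\mathrm EX_1^2\mathbf 1\{|X_1|\le u\}\le2\int_0^ux\overline F_*(x)\,\mathrm dx\le c\,u^2\overline F_*(u).$$
As $|Z_{1,n}|\le1$, these give the first bound below, and Hölder's inequality gives the second:
$$|\mathrm EZ_{1,n}^s|\le c\,\overline F_*(u_n),\qquad \sum_{0\le j<n}|h_j|^s\le n^{1-s/r},\qquad s=1,\dots,r.\tag{2.2}$$

Expand $T_n^r$ as a sum over $(j_1,\dots,j_r)$. Group the terms according to the partition of $\{1,\dots,r\}$ which records the equalities among these indices. Consider a partition with $\ell$ blocks, of sizes $s_1,\dots,s_\ell$. By independence, (2.2) and $s_1+\dots+s_\ell=r$, its contribution to $\mathrm ET_n^r$ is at most
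$$\prod_{i=1}^{\ell}\Bigl(|\mathrm EZ_{1,n}^{s_i}|\sum_{0\le j<n}|h_j|^{s_i}\Bigr)\le\frac1n\bigl(c\,n\overline F_*(u_n)\bigr)^{\ell}\le c^r\,\overline F_*(u_n).$$
There are at most $r^r$ partitions and $r$ is even, so Markov's inequality yields
$$\mathrm P\{|T_n|>1\}\le(cr)^r\,\overline F_*(u_n).$$

Outside an event of probability at most $\sum_i\overline F_*(u_i)$, we have $|X_i|\le u_i$ for all $i$. Because the boundary is nondecreasing, this implies $h(B)X_n=u_nT_n$ for all $n$. The lemma follows with $C=1+(cr)^r$. ∎

We can now evaluate the probability that the process stays below a high boundary.

**Proposition 2.2.** *Consider a family of boundaries along which*
$$u_1\to\infty\qquad\text{and}\qquad\sum_{n\ge1}\overline F_*(u_n)\to\theta\in[0,\infty].$$
*Along this family, $\mathrm P\{\forall n\ge1:\ S_n\le u_n\}\to e^{-\kappa\theta}$.*

**Proof.** Limits are taken along the family unless stated otherwise. In the first two steps $\theta$ is finite. Since $u_n\ge u_1\to\infty$, regular variation then gives, for every fixed $s>0$,
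$$\sup_n\overline F_*(su_n)\to0,\qquad \sum_n\overline F_*(su_n)\to\theta s^{-\alpha}.\tag{2.3}$$

*Step 1.* We first replace $S_n$ by the largest of its leading summands. Let $\phi(x)=\sup_jg_jx$. This equals $g_+x$ for $x\ge0$ and $g_-|x|$ for $x<0$, so that
$$\mathrm P\{\phi(X_1)>u\}\sim\kappa\,\overline F_*(u)\qquad\text{as }u\to\infty.\tag{2.4}$$
Since $g_j\to0$, each of the suprema $g_+$ and $g_-$ is attained or vanishes. Thus, for all large $m$, we have $\phi(x)=\max(0,g_0x,\dots,g_mx)$ for every $x$. Fix such an $m$ and put
$$Y_n=\max(0,\,g_0X_n,\,g_1X_{n-1},\dots,\,g_mX_{n-m}).$$
For $s>0$, the monotonicity of the boundary implies
$$\{\forall i\ge 1:\phi(X_i)\le su_i\}\subset\{\forall n\ge 1:Y_n\le su_n\}\subset\{\forall i\ge 1:\phi(X_i)\le su_{i+m}\}.$$
Let $w_n=\mathrm P\{\phi(X_1)>su_n\}$. The first and last events have probabilities $\prod_{n\ge1}(1-w_n)$ and $\prod_{n>m}(1-w_n)$. By (2.3) and (2.4), $\sup_nw_n\to0$ and $\sum_nw_n\to\kappa\theta s^{-\alpha}$. Both products therefore have the same limit, and
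$$\mathrm P\{\forall n\ge 1:Y_n\le su_n\}\to\exp(-\kappa\theta s^{-\alpha}).\tag{2.5}$$

*Step 2.* We now compare $S_n$ with $Y_n$. Fix $\epsilon\in(0,1/3)$ and an even integer $r>1/(1-\gamma)$. By (1.1),
$$\rho_m=\Bigl(\sum_{j>m}|g_j|^r\Bigr)^{1/r}$$
is positive and finite, and tends to $0$ as $m\to\infty$. Set $\delta=\epsilon/\sum_{j\le m}|g_j|$. We discard two events.

Let $A_1$ be the event that $\bigl|\sum_{j>m}g_jX_{n-j}\bigr|>\epsilon u_n$ for some $n$. Apply Lemma 2.1 to $h_j=g_j\mathbf 1\{j>m\}/\rho_m$ and to the boundary $(\epsilon u_n/\rho_m)$, whose first term is eventually at least $1$. With (2.3), this gives
$$\limsup \mathrm P(A_1)\le C\theta(\rho_m/\epsilon)^\alpha .$$

Let $A_2$ be the event that, for some $n$, at least two of $|X_n|,\dots,|X_{n-m}|$ exceed $\delta u_n$. By independence and (2.3),
$$\mathrm P(A_2)\le(m+1)^2\sum_n\overline F_*(\delta u_n)^2\to0.$$

Suppose that neither event occurs, and let $n\ge1$. There is some $J\in\{0,\dots,m\}$ such that $\sum_{j\le m,\,j\ne J}|g_jX_{n-j}|\le\epsilon u_n$. With $z=g_JX_{n-J}$, we then have
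$$|S_n-z|\le2\epsilon u_n\qquad\text{and}\qquad|Y_n-\max(z,0)|\le\epsilon u_n.$$
Hence $|\max(S_n,0)-Y_n|\le3\epsilon u_n$. Outside $A_1\cup A_2$, it follows that
$$\{\forall n:Y_n\le(1-3\epsilon)u_n\}\subset\{\forall n:S_n\le u_n\}\subset\{\forall n:Y_n\le(1+3\epsilon)u_n\}.$$
By (2.5), every limit point of $\mathrm P\{\forall n:S_n\le u_n\}$ lies between
$$e^{-\kappa\theta(1-3\epsilon)^{-\alpha}}-C\theta(\rho_m/\epsilon)^\alpha\qquad\text{and}\qquad e^{-\kappa\theta(1+3\epsilon)^{-\alpha}}+C\theta(\rho_m/\epsilon)^\alpha .$$
Letting $m\to\infty$ and then $\epsilon\to0$ proves the result for finite $\theta$.

*Step 3.* Suppose that $\theta=\infty$, and fix $\tau\in(0,\infty)$. Far enough along the family there is a smallest $N$ with $\sum_{n\le N}\overline F_*(u_n)\ge\tau$. This partial sum is at most $\tau+\overline F_*(u_1)$, so it tends to $\tau$. Replacing $u_n$ by $\infty$ for $n>N$ can only increase the probability of staying below the boundary. The finite case thus gives
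$$\limsup\mathrm P\{\forall n:S_n\le u_n\}\le e^{-\kappa\tau}.$$
Since $\kappa$ is positive and $\tau$ is arbitrary, the proof is complete. ∎

The first few $g_j$ may be negative, so to obtain monotone boundaries we set
$$G(t)=\max_{0\le s\le t}g_{[0,s)},\qquad M_a'=\sup_{n\ge0}\bigl(S_n-aG(n)\bigr).$$
The function $G$ is nonnegative and nondecreasing, and $G(t)=G(\lceil t\rceil)$. It equals $g_{[0,t)}$ for large $t$, because $g_{[0,n)}$ ultimately increases to infinity. Hence $M_a'\le M_a\le M_a'+aD$ for a constant $D$, and it suffices to prove the theorem for $M_a'$.

### 2.1. Proof of assertion (i)

Fix $a$ and take $u_n=x+aG(n)$, with $x$ tending to infinity. For each $x$, we have $\overline F_*(u_n)\sim a^{-\alpha}\overline F_*(g_{[0,n)})$ as $n\to\infty$.

If $\sum_n\overline F_*(g_{[0,n)})$ diverges, then $\sum_n\overline F_*(u_n)$ is infinite for every $x$, so $\theta=\infty$. If it converges, then $\theta=0$ by dominated convergence. By Proposition 2.2,
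$$\mathrm P\{M_a'<\infty\}=\lim_{x\to\infty}\mathrm P\{\forall n\ge 1:S_n\le u_n\}$$
is $0$ in the first case and $1$ in the second.

Suppose that the series converges. Its terms are ultimately nonincreasing, so $n\overline F_*(g_{[0,n)})\to0$. Therefore
$$t\,\overline F_*\bigl(k(t)b(t)\bigr)=t\,\overline F_*(g_{[0,t)})\to0 .$$
By (2.1), for any positive $y$ the inequality $k(t)\le y$ then fails for all large $t$. Thus the series diverges whenever $\liminf_{t\to\infty}k(t)<\infty$. This includes the case $\alpha\gamma<1$, where $k$ has negative index and tends to $0$. ∎

### 2.2. Proof of assertion (ii)

Let $\Lambda=k^{\leftarrow}(1/a)$. Since $k$ has positive index, $\Lambda\to\infty$ and $k(\Lambda)\sim1/a$ as $a\to0$. The latter relation reads $aG(\Lambda)\sim b(\Lambda)$.

Fix $x>0$ and take $u_n=xb(\Lambda)+aG(n)$. Then $u_1\to\infty$, and
$$\sum_{n\ge1}\overline F_*(u_n)=\int_0^\infty\Lambda\,\overline F_*\bigl(xb(\Lambda)+aG(\Lambda t)\bigr)\,\mathrm dt.\tag{2.2.1}$$
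For each $t>0$ we have $aG(\Lambda t)/b(\Lambda)\to t^\gamma$. By (2.1), the integrand tends to $(x+t^\gamma)^{-\alpha}$.

To dominate the integrand, note that for $t\le1$ it is at most $\Lambda\overline F_*(xb(\Lambda))$, which stays bounded. For $t\ge1$, choose $\eta\in(0,\gamma)$ with $(\alpha-\eta)(\gamma-\eta)>1$. For small $a$, Potter's bounds, applied to $\overline F_*$ and then to $G$, show that the integrand is at most
$$2\Lambda\,\overline F_*\bigl(aG(\Lambda)\bigr)\Bigl(\frac{G(\Lambda t)}{G(\Lambda)}\Bigr)^{-(\alpha-\eta)}\le c'\,t^{-(\alpha-\eta)(\gamma-\eta)},$$
where $c'$ depends on neither $a$ nor $t$. Dominated convergence and Proposition 2.2 now give
$$\lim_{a\to0}\mathrm P\{M_a'\le xb(\Lambda)\}=\exp\Bigl(-\kappa\int_0^\infty\frac{\mathrm dt}{(x+t^\gamma)^\alpha}\Bigr).\tag{2.2.2}$$

It remains to identify the limit. We have $W=\sup_i(\phi(x_i)-t_i^\gamma)$. Hence $W\le x$ exactly when the Poisson process has no point in
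$$\{(t,y):\phi(y)>x+t^\gamma\}.$$
Since $\nu\{\phi>u\}=\kappa u^{-\alpha}$ for $u>0$, this set has measure $\kappa\int_0^\infty(x+t^\gamma)^{-\alpha}\,\mathrm dt$. The right hand side of (2.2.2) is therefore $\mathrm P\{W\le x\}$, and substituting $x^{1/\gamma}t$ for $t$ gives (1.3).

Because $\alpha\gamma>1$, the integral in (1.3) is finite, and (1.3) increases from $0$ to $1$ as $x$ runs over $(0,\infty)$. So $W$ is almost surely positive and finite, and (2.2.2) is the asserted convergence in distribution. ∎

*Remark.* Suppose that $\alpha\gamma=1$ and $k$ tends to infinity. Then $\Lambda\to\infty$, and $k(\Lambda-1)<1/a\le k(t)$ for some $t\in[\Lambda,\Lambda+1]$. By uniform convergence, $k(\Lambda)\sim1/a$ still holds. The integrand in (2.2.1) again tends to $(x+t^\gamma)^{-\alpha}$, which is no longer integrable, so Fatou's lemma gives $\theta=\infty$. Thus $M_a/b(\Lambda)$ tends to infinity in probability, and the Poisson computation shows that $W=\infty$ almost surely. In this boundary case the convergence in (ii) persists, but with a degenerate limit.
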